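\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\cm}{cm}

\title[Orthogonal simplices and coverings of the sphere]{Orthogonal simplices are locally optimal coverings of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52C17; Secondary 52A40, 52B11, 90C56}
\keywords{Covering by spherical caps, B\"or\"oczky--Wintsche conjecture,
Euler's inequality, product of simplices, positive basis, cosine measure}

\begin{document}
\begin{abstract}
B\"or\"oczky and Wintsche conjectured that the best covering of the unit
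sphere in $\E^d$ by $d+k$ equal caps, $k\le d$, is given by $k$ mutually
orthogonal regular simplices of almost equal dimensions. We prove the
conjectured bound, for all $d$ and $k$, whenever the caps can be divided
into $k$ groups none of which has a common point. In particular, the
conjectured covering is a strict local optimum, in an explicit
neighbourhood. We also show that the largest cosine measure of a positive
basis of size $2d-1$ is $1/\sqrt{d+2}$, and find the largest cosine measure
of a direct sum of minimal positive bases for every size. The proofs rest
on an extension of Euler's inequality to combinatorial products of
simplices. The conjecture for arbitrary coverings is not proved here.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sph^{d-1}$ be the unit sphere of the Euclidean space $\E^d$, $d\ge2$.
The \emph{cap} with centre $u\in\Sph^{d-1}$ and radius $r\in(0,\pi/2)$ is
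the set of $x\in\Sph^{d-1}$ with $\ip{x}{u}\ge\cos r$. Given positive
integers with $d_1+\dots+d_k=d$, take mutually orthogonal subspaces of
dimensions $d_1,\dots,d_k$ and inscribe a regular simplex in the unit sphere
of each. We call the resulting $d+k$ points an \emph{orthogonal system of
type} $(d_1,\dots,d_k)$. Caps of radius $r$ centred at these points cover
the sphere exactly when $\cos r\le(\sum_a d_a^2)^{-1/2}$. The sum of squares
is smallest when the $d_a$ differ by at most one, and its value is then
\[
L(d,k)=(k-j)q^2+j(q+1)^2,\qquad d=qk+j,\quad 0\le j<k.
\]
B\"or\"oczky and Wintsche~\cite{BW} conjectured that, for $1\le k\le d$,
every covering of $\Sph^{d-1}$ by $d+k$ caps of radius $r$ satisfies
$\cos r\le L(d,k)^{-1/2}$.

The case $k=1$ is classical, and the case $k=2$ is proved in~\cite{BW}.
For $k=d$ the conjectured centres are the vertices of a cross-polytope.
This case was established by Fejes T\'oth~\cite{FT} for $d=3$, by Dalla,
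Larman, Mani-Levitska and Zong~\cite{DLMZ} for $d=4$, and by
Borodachov~\cite{Borodachov} for antipodal coverings.
Ivanov~\cite{Ivanov} recently proved it in all dimensions. For general $k$
he obtained
\[
\frac1{\cos^2r}\ge d+\frac\pi4(d-k),
\qquad
\frac1{\cos r}\ge\sqrt{d+k}\,\ln\frac{d+k}{k}.
\]
For $2<k<d$ we know of no published proof even of local optimality.

In an orthogonal system, the caps belonging to one simplex have no common
point. Our main theorem says that this property alone forces the
conjectured bound.

\begin{theorem}\label{thm:main}
Let $d+k$ caps of radius $r<\pi/2$ cover $\Sph^{d-1}$. Suppose that they can
be divided into $k$ groups, of sizes $d_1+1,\dots,d_k+1$, so that the caps
of each group have empty intersection. Then
\begin{equation}\label{eq:main}
\cos r\le\frac1{\sqrt{d_1^2+\dots+d_k^2}}\le\frac1{\sqrt{L(d,k)}}.
\end{equation}
If the first inequality is an equality, then the centres form an
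orthogonal system of type $(d_1,\dots,d_k)$.
\end{theorem}

The hypothesis survives perturbations of an explicit size. Hence every
partition of $d$ into $k$ parts, and in particular the balanced one, gives
a strict local optimum up to orthogonal transformations.

\begin{corollary}\label{cor:local}
Let $w_1,\dots,w_{d+k}$ be an orthogonal system of type $(d_1,\dots,d_k)$,
and put $\rho=(\sum_a d_a^2)^{-1/2}$. Let $u_i$ be unit vectors with
$\norm{u_i-w_i}<\rho$ for all $i$. If the caps of radius $\arccos\rho$
centred at the $u_i$ cover $\Sph^{d-1}$, then one orthogonal transformation
maps every $w_i$ to $u_i$.
\end{corollary}

The same extremal problem arises in derivative-free optimization.
A \emph{positive basis} is an inclusion-minimal set $D$ of unit vectors
whose nonnegative combinations fill the space. Its \emph{cosine measure} is
\[
\cm(D)=\min_{x\in\Sph^{d-1}}\max_{u\in D}\ip{x}{u}.
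\]
A positive basis of $\E^d$ has between $d+1$ and $2d$ elements, and it is
called \emph{minimal} if it has $d+1$. N\ae vdal~\cite{Naevdal} found the
largest cosine measure for the two extreme sizes. For the sizes in between,
Hare, Jarry-Bolduc and Planiden~\cite{HJP} found the optimum among unions of
minimal positive bases of mutually orthogonal subspaces. We remove the
orthogonality assumption, and solve the problem without any assumption for
the size $2d-1$.

\begin{theorem}\label{thm:bases}
Let $D$ be a positive basis of $\E^d$ with $d+k$ elements.
\begin{enumerate}
\item If $D$ is a union of minimal positive bases of $k$ nonzero subspaces
whose direct sum is $\E^d$, then $\cm(D)\le L(d,k)^{-1/2}$. Equality holds
exactly for the orthogonal systems whose dimensions differ by at most one.
\item If $k=d-1$, then $\cm(D)\le1/\sqrt{d+2}$. The orthogonal system of
type $(2,1,\dots,1)$ attains this bound.
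\end{enumerate}
\end{theorem}

For background on coverings of spheres by few caps, see~\cite[Chapter~6]{Boroczky}.

\subsection{Outline of the proof}
Unit vectors $u_1,\dots,u_{d+k}$ are the centres of a covering by caps of
radius $r$ exactly when the polyhedron
\[
\{x\in\E^d:\ip{u_i}{x}\le1\text{ for all }i\}
\]
lies in the ball of radius $1/\cos r$ about the origin. We therefore look
for a vertex of large norm. The hypothesis of Theorem~\ref{thm:main} makes
this polyhedron combinatorially equivalent to a product of $k$ simplices.
Its faces need not be parallel or orthogonal in any way, so the factors
cannot simply be treated one at a time.

We average the squared norm over the vertices. Ivanov~\cite{Ivanov} does
this too, with the Gaussian measures of the normal cones as weights. We use
instead the volumes of the cones over the facets of the polar polytope.
These weights are the Wachspress coordinates of the origin, in the form
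given by Warren~\cite{Warren}. They satisfy an equilibrium equation along
the edges, which comes from Izmestiev's Colin de Verdi\`ere matrix of a
polytope~\cite{Izmestiev}. Winter~\cite{Winter} used this equation to compare
edge lengths with distances from the vertices to an interior point. We
include a short derivation.

The equilibrium equation turns the average into a weighted sum of squared
edge lengths. We collect the edges into simplicial faces, each belonging to
one factor of the product. A face of dimension $d_a$ contributes at least
$d_a^2$ times its weight, whatever its shape. Finally, the weights of the
faces belonging to a given factor add up to exactly one.

Section~\ref{sec:split} describes the vertices and edges.
Section~\ref{sec:average} proves the resulting inequality between the
circumradius and the distances to the facets. Section~\ref{sec:bases}
applies it to positive bases. Section~\ref{sec:main} proves
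Theorem~\ref{thm:main} and Corollary~\ref{cor:local}, and indicates where
the method stops.

\subsection{Notation}
Throughout, $n=d+k$ and $[n]=\{1,\dots,n\}$. For nonzero vectors
$y_1,\dots,y_n\in\E^d$ we put
\[
s_i(x)=1-\ip{y_i}{x},\qquad h_i=\frac1{\norm{y_i}},\qquad
P=\{x:s_i(x)\ge0\text{ for all }i\}.
\]
Thus $h_i$ is the distance from the origin to the hyperplane $s_i=0$.
We fix a partition of $[n]$ into nonempty \emph{groups} $I_1,\dots,I_k$ and
write $|I_a|=d_a+1$, so that $\sum_a d_a=d$. A \emph{transversal} is a set
containing exactly one index from each group.

If the $y_i$ are unit vectors and $P$ is bounded, then
\begin{equation}\label{eq:polarity}
\min_{x\in\Sph^{d-1}}\max_i\ip{x}{y_i}=\Bigl(\max_{x\in P}\norm{x}\Bigr)^{-1},
\end{equation}
because the ray through a unit vector $x$ leaves $P$ at distance
$1/\max_i\ip{x}{y_i}$. For an orthogonal system, $P$ is an orthogonal
product of regular simplices with inradius one and circumradii $d_a$. This
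gives the covering radius stated above.

\section{Split systems of inequalities}\label{sec:split}

We say that the system $y_1,\dots,y_n$ is \emph{split} by the partition if
$P$ is bounded and, for every $x\in P$ and every $a$, there is an index
$i\in I_a$ with $s_i(x)>0$. For $x\in P$ let
\[
N(x)=\{i\in[n]:s_i(x)>0\}.
\]
A counting argument determines the vertices and edges of a split system.

\begin{lemma}\label{lem:vertices}
For a split system, $v\mapsto N(v)$ is a bijection from the vertices of $P$
onto the transversals. For each vertex $v$, the vectors $y_j$ with
$j\notin N(v)$ form a basis of $\E^d$. The neighbours of $v$ are the $d$
vertices $v^j$, $j\notin N(v)$, where $N(v^j)$ is obtained from $N(v)$ by
substituting $j$ for the index that lies in the same group.
\end{lemma}
\begin{proof}
At a vertex $v$, the vectors $y_j$ with $s_j(v)=0$ span $\E^d$. Hence
$|N(v)|\le n-d=k$. Since $N(v)$ meets all $k$ groups, it is a transversal,
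and the remaining $d$ vectors form a basis. In particular, $P$ is simple
and $N(v)$ determines $v$.

For $j\notin N(v)$, follow the edge from $v$ along which $s_j$ increases
and the other $d-1$ vanishing functions stay zero. As $P$ is bounded, the
edge ends at a vertex $v^j$, and
\[
j\in N(v^j)\subset N(v)\cup\{j\}.
\]
Only one transversal satisfies these conditions, namely the one in the
statement. Any transversal can be reached from any other by such
substitutions, so all of them occur.
\end{proof}

Conversely, if $P$ has $n$ facets and is combinatorially equivalent to a
product of $k$ simplices, then the system is split by the partition of the
facets according to the factors.

\section{An average over the vertices}\label{sec:average}

In this section the system is split. For a vertex $v$ define
\[
\pi(v)=\frac1Z\,\bigl|\det(y_j)_{j\notin N(v)}\bigr|,
\]
where $Z$ is chosen so that $\sum_v\pi(v)=1$. All weights are positive by
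Lemma~\ref{lem:vertices}.

\subsection{Equilibrium along the edges}

We first compare the weights at the two ends of an edge.

\begin{lemma}\label{lem:balance}
Let $v,v'$ be neighbouring vertices, with $N(v)\setminus N(v')=\{i\}$ and
$N(v')\setminus N(v)=\{j\}$. Then
\[
\pi(v)s_i(v)=\pi(v')s_j(v').
\]
\end{lemma}
\begin{proof}
The set $J=[n]\setminus(N(v)\cap N(v'))$ has $d+1$ elements. Consider the
square matrix with columns $(y_l,1)$, $l\in J$. Subtract from its last row
the combination of the other rows whose coefficients are the coordinates
of $v$. The last row becomes $(s_l(v))_{l\in J}$, and its only nonzero entry
is $s_i(v)$. The absolute value of the determinant is therefore
$Z\pi(v)s_i(v)$. The same computation with $v'$ gives $Z\pi(v')s_j(v')$.
\end{proof}

In the notation of the lemma, the edge $vv'$ thus has a well-defined weight
\begin{equation}\label{eq:omega}
\omega(v,v')=\frac{\pi(v)}{s_j(v')}=\frac{\pi(v')}{s_i(v)}=\omega(v',v).
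\end{equation}

\begin{lemma}\label{lem:energy}
We have
\[
\sum_v\pi(v)v=0,\qquad
\sum_v\pi(v)\norm{v}^2=\sum_{\{v,v'\}}\omega(v,v')\norm{v-v'}^2,
\]
where the last sum runs over the edges of $P$.
\end{lemma}
\begin{proof}
Fix a vertex $v$. For $j,l\notin N(v)$,
\[
\ip{y_l}{v-v^j}=s_l(v^j)-s_l(v)=
\begin{cases}s_j(v^j),&l=j,\\0,&l\ne j.\end{cases}
\]
Consequently,
\[
v=\sum_{j\notin N(v)}\frac{v-v^j}{s_j(v^j)},
\]
since both sides have inner product one with each vector of the basis
$(y_l)_{l\notin N(v)}$. After multiplication by $\pi(v)$ this reads
\begin{equation}\label{eq:equilibrium}
\pi(v)v=\sum_{v'\sim v}\omega(v,v')(v-v').
\end{equation}
When~\eqref{eq:equilibrium} is summed over $v$, the two terms from each edge
cancel. This proves the first identity. For the second, take the inner
product with $v$ before summing, and use
$\ip{v}{v-v'}+\ip{v'}{v'-v}=\norm{v-v'}^2$.
\end{proof}

\subsection{The simplicial faces}

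Fix a group $I_a$. Let $\mathcal T_a$ be the family of sets that contain
one index from each of the other groups and no index from $I_a$. For
$T\in\mathcal T_a$ and $i\in I_a$, let $v_{T,i}$ be the vertex with
$N(v_{T,i})=T\cup\{i\}$, and put $t_{T,i}=s_i(v_{T,i})>0$. For fixed $T$
these $d_a+1$ vertices are pairwise neighbours. By Lemma~\ref{lem:balance},
the positive number
\[
c_T=\pi(v_{T,i})\,t_{T,i}
\]
does not depend on $i\in I_a$, and~\eqref{eq:omega} gives
\[
\omega(v_{T,i},v_{T,j})=\frac{c_T}{t_{T,i}\,t_{T,j}}.
\]
Every edge of $P$ arises in this way from exactly one pair $(a,T)$.
Lemma~\ref{lem:energy} can therefore be written as
\begin{equation}\label{eq:faces}
\sum_v\pi(v)\norm{v}^2=\sum_{a=1}^k\sum_{T\in\mathcal T_a}c_T\,\mathcal E_T,
\qquad
\mathcal E_T=\sum_{\{i,j\}\subset I_a}
\frac{\norm{v_{T,i}-v_{T,j}}^2}{t_{T,i}\,t_{T,j}}.
\end{equation}

The next identity is the step that depends most on the product structure.

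\begin{lemma}\label{lem:mass}
For every $a$, we have $\sum_{T\in\mathcal T_a}c_T=1$.
\end{lemma}
\begin{proof}
Fix $i\in I_a$. The vertices at which $s_i$ is nonzero are precisely the
$v_{T,i}$ with $T\in\mathcal T_a$. Since $s_i$ is affine and
$\sum_v\pi(v)v=0$,
\[
\sum_{T\in\mathcal T_a}c_T=\sum_v\pi(v)s_i(v)=s_i(0)=1.\qedhere
\]
\end{proof}

It remains to estimate the contribution of one face. Put
\[
H_a=\sum_{i\in I_a}h_i-\max_{i\in I_a}h_i.
\]
If all $h_i$ are equal to $h$, then $H_a=d_ah$.

\begin{lemma}\label{lem:face}
For every $T\in\mathcal T_a$, we have $\mathcal E_T\ge H_a^2$.
Suppose that all $h_i$ are equal to $h$, that $d_a\ge1$, and that
$\mathcal E_T=H_a^2$. Then, for $i\in I_a$,
\[
h^2\ip{y_i}{y_l}=
\begin{cases}
-1/d_a,&l\in I_a\setminus\{i\},\\
0,&l\notin I_a\cup T.
\end{cases}
\]
\end{lemma}
\begin{proof}
We drop the subscript $T$, and all sums are over $I_a$. Put
\[
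\Lambda=\sum_i\frac1{t_i},\qquad \beta_i=\frac1{\Lambda t_i},\qquad
z=\sum_i\beta_iv_i.
\]
The $\beta_i$ are positive and have sum one, so
\[
\mathcal E=\Lambda^2\sum_{\{i,j\}}\beta_i\beta_j\norm{v_i-v_j}^2
=\Lambda^2\sum_i\beta_i\norm{z-v_i}^2.
\]
The function $s_i$ vanishes at $v_j$ for $j\ne i$. Hence
$s_i(z)=\beta_it_i$ and
\[
\ip{y_i}{z-v_i}=s_i(v_i)-s_i(z)=(1-\beta_i)t_i\ge0.
\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
\Lambda\norm{z-v_i}\ge\Lambda h_i(1-\beta_i)t_i=h_i\,\frac{1-\beta_i}{\beta_i}.
\end{equation}
Convexity of the square now gives
\begin{equation}\label{eq:jensen}
\mathcal E\ge\sum_i\beta_i\Bigl(h_i\,\frac{1-\beta_i}{\beta_i}\Bigr)^2
\ge\Bigl(\sum_ih_i(1-\beta_i)\Bigr)^2\ge H_a^2.
\end{equation}

Assume the hypotheses of the second assertion. Equality in the middle step
of~\eqref{eq:jensen} forces $\beta_i=1/(d_a+1)$ for all $i$, so the $t_i$
have a common value $t$. Equality in~\eqref{eq:cs} then gives
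\[
z-v_i=\frac{d_at}{d_a+1}\,h^2y_i.
\]
Take the inner product with $y_l$. The left-hand side becomes
$s_l(v_i)-s_l(z)$. This equals $-t/(d_a+1)$ for $l\in I_a\setminus\{i\}$,
and it equals zero for $l\notin I_a\cup T$.
\end{proof}

\subsection{Euler's inequality for products of simplices}

For a $d$-simplex, the circumradius is at least $d$ times the inradius;
see~\cite{KT}. The following statement contains this inequality as the case
$k=1$. The two balls involved need not be concentric.

\begin{proposition}\label{prop:euler}
Let the system be split, and let $P$ lie in a ball of radius $R$. Then
\begin{equation}\label{eq:euler}
R^2\ge\sum_{a=1}^kH_a^2.
\end{equation}
If all $h_i$ are equal to $h$, all $d_a$ are positive, and equality holds,
then the unit vectors $hy_i$ form an orthogonal system whose simplices are
indexed by $I_1,\dots,I_k$.
\end{proposition}
\begin{proof}
Let $b$ be the centre of the ball. By Lemma~\ref{lem:energy},
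\[
R^2\ge\sum_v\pi(v)\norm{v-b}^2=\norm{b}^2+\sum_v\pi(v)\norm{v}^2.
\]
Identity~\eqref{eq:faces}, together with Lemmas~\ref{lem:face}
and~\ref{lem:mass}, gives
\[
\sum_v\pi(v)\norm{v}^2\ge\sum_{a=1}^kH_a^2\sum_{T\in\mathcal T_a}c_T
=\sum_{a=1}^kH_a^2.
\]

In the case of equality, $\mathcal E_T=H_a^2$ for all $a$ and
$T\in\mathcal T_a$, because every $c_T$ is positive. Each group has at
least two elements, so any index $l\notin I_a$ is missed by some
$T\in\mathcal T_a$. Lemma~\ref{lem:face} now shows that distinct vectors
$hy_i,hy_l$ have inner product $-1/d_a$ if both indices lie in $I_a$, and
are orthogonal if the indices lie in different groups. This is the Gram
matrix of an orthogonal system.
\end{proof}

In particular, a polytope combinatorially equivalent to a product of
simplices of dimensions $d_1,\dots,d_k$ has circumradius at least
$(\sum_ad_a^2)^{1/2}$ times its inradius, and this constant is sharp.

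\section{Positive bases}\label{sec:bases}

We need the linear dependences of a positive basis of size $2d-1$. The
argument below is a special case of Shephard's description of positive
bases by diagrams~\cite{Shephard}. Recall that a finite set spans $\E^d$
positively if and only if it spans $\E^d$ linearly and has a linear
dependence with all coefficients positive.

\begin{lemma}\label{lem:relations}
Let $k=d-1$. The $2k+1$ elements of a positive basis of $\E^d$ of size
$2d-1$ can be labelled $e_0,e_1,f_1,\dots,e_k,f_k$ so that
\begin{equation}\label{eq:relations}
\alpha_ae_a+(1-\alpha_a)f_a+\gamma_ae_0=0,\qquad 1\le a\le k,
\end{equation}
for some $\alpha_a\in(0,1)$ and $\gamma_1\ge\dots\ge\gamma_k\ge0$.
\end{lemma}
\begin{proof}
The linear dependences of the basis form a $k$-dimensional subspace of
$\mathbb R^{2k+1}$. The nonnegative dependences form a pointed polyhedral
cone $K$ in this subspace. The cone contains a strictly positive vector, so
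it has dimension $k$ and at least $k$ facets. Each facet is the zero set in
$K$ of some coordinate, and no coordinate vanishes on two facets.

Suppose that only one coordinate vanishes on a given facet, and let $u$ be
the corresponding basis vector. A relative interior point of the facet is a
dependence with positive coefficients among all vectors other than $u$.
These vectors span $\E^d$, since a strictly positive dependence expresses
$u$ through them. They therefore span positively, contrary to minimality.

So at least two coordinates vanish on each facet. There are $2k+1$
coordinates, whence $K$ has exactly $k$ facets and is simplicial. For the
$a$th facet choose two coordinates vanishing on it, and call the
corresponding vectors $e_a,f_a$. Let $e_0$ be the remaining vector. The
extreme ray of $K$ opposite the $a$th facet lies in all the other facets.
It is thus a dependence among $e_a,f_a,e_0$ in which $e_a$ and $f_a$ have
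positive coefficients. Normalizing and reordering gives~\eqref{eq:relations}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bases}]
Put $P_D=\{x:\ip{u}{x}\le1\text{ for all }u\in D\}$. This set is bounded,
and by~\eqref{eq:polarity} it lies in the ball of radius $R=1/\cm(D)$ about
the origin.

For (1), let the $y_i$ be the elements of $D$, grouped according to the
subspaces. The vectors of one group satisfy a linear dependence with
positive coefficients. They cannot all have inner product one with the same
point, so the system is split. Proposition~\ref{prop:euler} gives
$R^2\ge\sum_ad_a^2\ge L(d,k)$. The first inequality is an equality exactly
for orthogonal systems, and the second exactly when the $d_a$ differ by at
most one.

For (2), use the labels of Lemma~\ref{lem:relations} and fix
$\varepsilon>0$. Consider the system with groups
\[
\{e_0,e_1,f_1\},\qquad
\Bigl\{\frac{e_a}{1+\varepsilon},\frac{f_a}{1+\varepsilon}\Bigr\},
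\quad 2\le a\le k.
\]
Its polyhedron $P$ is contained in $(1+\varepsilon)P_D$. We claim that the
system is split. By~\eqref{eq:relations}, the vectors of the first group
cannot all have inner product one with the same point. Suppose that
$x\in P$ satisfies $\ip{e_a}{x}=\ip{f_a}{x}=1+\varepsilon$ for some
$a\ge2$. Then $-\gamma_a\ip{e_0}{x}=1+\varepsilon$, and in particular
$\ip{e_0}{x}<0$. The relation with index $1$ now gives
\[
1\ge\alpha_1\ip{e_1}{x}+(1-\alpha_1)\ip{f_1}{x}
=-\gamma_1\ip{e_0}{x}\ge-\gamma_a\ip{e_0}{x}=1+\varepsilon,
\]
a contradiction. This proves the claim.

Here $H_1=2$ and $H_a=1+\varepsilon$ for $a\ge2$. By
Proposition~\ref{prop:euler},
\[
(1+\varepsilon)^2R^2\ge4+(k-1)=d+2.
\]
Letting $\varepsilon\to0$ proves the bound. The orthogonal system of type
$(2,1,\dots,1)$ is a positive basis of size $2d-1$, and its sum of squares
is $d+2$.
\end{proof}

\section{Coverings and the main theorem}\label{sec:main}

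The passage from caps to polytopes does not require equal radii, so we
carry it out in general.

\begin{proposition}\label{prop:caps}
Let $n=d+k$ caps with centres $u_i$ and radii $r_i<\pi/2$ cover
$\Sph^{d-1}$, and suppose that the caps of each group $I_a$ have empty
intersection. Then the system $y_i=u_i/\cos r_i$ is split, its polytope
lies in the unit ball, and
\[
\sum_{a=1}^k\Bigl(\sum_{i\in I_a}\cos r_i-\max_{i\in I_a}\cos r_i\Bigr)^2\le1.
\]
\end{proposition}
\begin{proof}
Let $x\in P$ be nonzero. The point $x/\norm{x}$ belongs to some cap, say
the $i$th, and therefore
\[
\norm{x}\cos r_i\le\ip{u_i}{x}\le\cos r_i.
\]
Thus $P$ lies in the unit ball. If $x\in P$ and $s_i(x)=0$ for all
$i\in I_a$, then $x\ne0$ and
\[
\ip{u_i}{x/\norm{x}}=\frac{\cos r_i}{\norm{x}}\ge\cos r_i,\qquad i\in I_a.
\]
The point $x/\norm{x}$ would then be common to all caps of the group. Hence
the system is split. Since $h_i=\cos r_i$, the inequality
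is~\eqref{eq:euler} with $R=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With all radii equal to $r$, Proposition~\ref{prop:caps} gives
$\cos^2r\sum_ad_a^2\le1$. The integers $d_a$ have sum $d$, so
$\sum_ad_a^2\ge L(d,k)$. This proves~\eqref{eq:main}.

A group with empty intersection contains at least two caps, so all $d_a$
are positive. If the first inequality in~\eqref{eq:main} is an equality,
then so is~\eqref{eq:euler} with $R=1$. By Proposition~\ref{prop:euler}, the
centres form an orthogonal system whose simplices are the given groups.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Group the indices according to the simplices of the system $(w_i)$. Since
$\sum_{i\in I_a}w_i=0$, the centroid $g_a$ of the points $u_i$, $i\in I_a$,
satisfies $\norm{g_a}<\rho$. A point $x$ common to the caps of this group
would give $\ip{g_a}{x}\ge\rho$, which is impossible. Thus
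Theorem~\ref{thm:main} applies, and its first inequality is an equality.
By the preceding proof, $(u_i)$ is an orthogonal system with the same
groups as $(w_i)$. The two systems have the same Gram matrix, so they
differ by an orthogonal transformation.
\end{proof}

\subsection{Limits of the argument}
We have not proved the conjecture of B\"or\"oczky and Wintsche for arbitrary
coverings, nor its analogue for arbitrary positive bases of sizes between
$d+3$ and $2d-2$. What we have shown is that a counterexample, if one
exists, cannot give a split system. In particular, its polytope is not
combinatorially a product of $k$ simplices.

Lemmas~\ref{lem:balance} and~\ref{lem:energy} hold for every simple
polytope, with the same proofs. The difficulty lies in
Lemma~\ref{lem:mass}, since in general the simplicial faces do not fall into
$k$ families of total weight one each. The regular pentagon circumscribed
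about the unit circle illustrates this. As in a square, the two edges at
each vertex end on different sides, yet the squared circumradius is
$6-2\sqrt5<2$. The pentagon has $k>d$ and lies outside the range of the
conjecture, but it shows that the product structure cannot be replaced by
a count of edges at individual vertices.

\section*{AI use disclosure}
This paper was written by an AI system. No step of the proofs relies on a
computer calculation.

\end{document}
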